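# The Shannon–McMillan–Breiman theorem for densities is equivalent to the pointwise ergodic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamdan, Parry and Thouvenot proved a Shannon–McMillan–Breiman (SMB) theorem for ergodic real-valued $\mathbb Z^d$-processes with densities, along cubes. We extend it to every countably infinite amenable group and every σ-finite alphabet, and we determine exactly which sequences of sets can replace the cubes. They are the Følner sequences along which the $L^1$ pointwise ergodic theorem holds. We also characterize the sequences along which the conditional SMB theorem holds for finite alphabets, and we prove SMB along boxes in $\mathbb Z^d$ whose sides grow independently. The proofs use no covering lemma.

## 1. Setting and results

### 1.1 Notation

Throughout, $G$ is a countably infinite amenable group acting by measure-preserving maps on a standard probability space $(X,\mu)$. Write $\mathbb E$ for the integral over $X$, and $\bar v$ for the conditional expectation of $v$ given the invariant sets. For finite $F\subset G$ put
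$$S_Fv(x)=\sum_{g\in F}v(gx),\qquad A_Fv=S_Fv/|F|.$$

A sequence $(F_n)$ of nonempty finite subsets of $G$ is called:

- *Følner* if $|gF_n\triangle F_n|/|F_n|\to0$ for all $g$ (this forces $|F_n|\to\infty$);
- *tempered* if $|\bigcup_{k<n}F_k^{-1}F_n|\le C|F_n|$ for some $C$ and all $n$;
- *$L^p$-good* if $A_{F_n}v\to\bar v$ a.e. for every action and every $v\in L^p$;
- *subexponential* if the number of **distinct** sets $F_n$ of size at most $m$ is $e^{o(m)}$. Equivalently, $\sum_F e^{-\varepsilon|F|}<\infty$ for every $\varepsilon>0$, where the sum is over the distinct terms.

Let $(\Sigma,\lambda)$ be a σ-finite measure space. For countable $\Sigma$ we use counting measure unless stated otherwise. A measurable map $\xi:X\to\Sigma$ defines a *process* $\xi_g(x)=\xi(gx)$, and we write $\xi_F=(\xi_g)_{g\in F}$. We allow conditioning on a factor $\pi:X\to(Y,\nu)$. The process is *unconditional* if $Y$ is a point.

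We assume that, for every finite $F$, the law of $(\pi,\xi_F)$ has a density $f_F$ with respect to $\nu\otimes\lambda^F$. Put
$$I_F=-\log f_F(\pi,\xi_F),\qquad \iota=I_{\{e\}}.$$
These functions are finite a.e., $I_\emptyset=0$, and $I_F(gx)=I_{Fg}(x)$ a.e.

The process is *admissible* if $\iota^+\in L^1$. For countable alphabets this means $H(\xi\mid\pi)<\infty$. For any probability density $c$ on $\Sigma$ we have $\mathbb E[c(\xi)e^{\iota}]\le1$ and $\iota\le-\log c(\xi)+c(\xi)e^\iota$. So admissibility is automatic when $\lambda$ is finite. For Lebesgue measure on $\mathbb R$, the Cauchy density shows that $\mathbb E\log(1+|\xi|)<\infty$ suffices.

### 1.2 Previous results

**Densities.** Barron [2] and Orey [12] proved a.e. convergence of $I_F/|F|$ along the intervals $[0,n)\subset\mathbb Z$. Algoet and Cover [1] gave a "sandwich" proof. Hamdan, Parry and Thouvenot [7, §7] proved a.e. convergence along the cubes $[0,n)^d$ for ergodic $\mathbb Z^d$-actions and real $\xi\in L^2$ with Lebesgue densities. They also obtained $L^1$ convergence when the limit is finite. Their proof is written for $d=2$. This is the most general pointwise result I know for arbitrary random fields with densities.

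**Finite alphabets.** After work of Ornstein and Weiss [13], Lindenstrauss [10, Theorem 1.3] proved SMB along tempered Følner sequences with $|F_n|/\log n\to\infty$. Weiss [17, Theorem 6.2] removed the growth condition and ergodicity. There are versions for random dynamical systems [9] and for hyperfinite relations [11]. For the special case of Gibbs measures, SMB is known to reduce to the ergodic theorem [6].

**Mean convergence** on amenable groups goes back to Kieffer [8]. See Tempelman [16] for general alphabets.

### 1.3 New results

**Theorem 1.** For every admissible process there is an invariant function $h:X\to[-\infty,\infty)$, with $h^+\in L^1$, such that the following hold.

(a) Along every Følner sequence, $\mathbb EI_{F_n}/|F_n|\to\mathbb Eh$. If $\mathbb Eh>-\infty$, then $I_{F_n}/|F_n|\to h$ in $L^1$.

(b) Along every $L^1$-good Følner sequence, and in particular along every tempered one,
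$$I_{F_n}/|F_n|\to h\quad\text{a.e.}\tag{SMB}$$

The new statement is (b). Part (a) identifies the limit: for ergodic actions, $h$ is the entropy rate. Theorem 1 contains the theorem of [7] and the theorems of Lindenstrauss and Weiss quoted above.

The hypothesis on the sequence cannot be weakened, even for real-valued processes of the kind considered in [7].

**Theorem 2.** For a sequence $(F_n)$ of nonempty finite subsets of $G$, the following are equivalent.

1. It is Følner and $L^1$-good.
2. (SMB) holds for every admissible process.
3. (SMB) holds for every ergodic unconditional $[0,1]$-valued process with Lebesgue densities and finite $h$.
4. (SMB) holds for every ergodic unconditional countable-valued process with $H(\xi)<\infty$.

Finite alphabets need less.

**Theorem 3.** For a sequence $(F_n)$ of nonempty finite subsets of $G$, the following are equivalent.

1. It is Follner, $L^\infty$-good and subexponential.
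2. (SMB) holds for every finite-valued process, conditioned on any factor.

These conditions hold for every Følner sequence that is $L^p$-good for some $p<\infty$. On the other hand, there is an $L^\infty$-good Følner sequence in $\mathbb Z$ along which (SMB) fails for an ergodic unconditional binary process.

For $\mathbf n\in\mathbb N^d$ let $R_{\mathbf n}=\prod_j[0,n_j)\subset\mathbb Z^d$. For $d\ge2$ the $L^1$ pointwise ergodic theorem fails as $\min_jn_j\to\infty$, so this family lies outside the tempered theory.

**Theorem 4.** Let $G=\mathbb Z^d$. Suppose there is a constant $C$ with $I_{Q\cup\{0\}}\ge I_Q-C$ a.e. for all finite $Q$; this is automatic for countable alphabets. If
$$\mathbb E\big[\iota^+\log^{d-1}(2+\iota^+)\big]<\infty,\tag{1}$$
then $I_{R_{\mathbf n}}/|R_{\mathbf n}|\to h$ a.e. as $\min_jn_j\to\infty$. In particular this holds for every finite-valued process. For i.i.d. countable-valued processes of finite entropy, (1) is also necessary.

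Section 6 extends Theorem 1 to Gibbs reference measures. For intervals in $\mathbb Z$, Barron and Orey allow general Markov reference measures, and we do not improve on that case.

### 1.4 Tools and credit

Besides standard measure theory, supermartingale convergence and ergodic decomposition, we use four results.

- *Mean ergodic theorem.* Along every Følner sequence, $A_{F_n}v\to\bar v$ in $L^1$ for $v\in L^1$.
- *Lindenstrauss's ergodic theorem* [10, Theorem 1.2]. Tempered Følner sequences are $L^1$-good.
- *Dunford–Zygmund theorem* [5, 18]. For a $\mathbb Z^d$-action, if $|v|\log^{d-1}(2+|v|)\in L^1$, then $A_{R_{\mathbf n}}v\to\bar v$ a.e. as $\min_jn_j\to\infty$.
- *Efron–Stein inequality* [4, Theorem 3.1]. If $M$ is a square-integrable function of finitely many independent variables $Z_g$, then $\operatorname{Var}M\le\sum_g\mathbb E\operatorname{Var}(M\mid Z_s,\ s\ne g)$.

Section 2 combines the sandwich idea of [1] with Kieffer's random order [8]. It compares $I_F$ with ordinary ergodic sums, with exponentially small error probability, for every finite set $F$. Section 3 shows that the ergodic theorem itself makes these error probabilities summable. That step uses a counting inequality of Talagrand [15] and Barvinok–Samorodnitsky [3], which we reprove.

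## 2. Two exponential inequalities

Fix an admissible process. Also fix a measurable $b:Y\times\Sigma\to[0,\infty)$ such that $\int b(y,a)\,d\lambda(a)\le1$ for a.e. $y$, and such that
$$\beta=-\log b(\pi,\xi)\quad\text{satisfies}\quad\beta^+\in L^1.$$
The default choice is $b=f_{\{e\}}$, which gives $\beta=\iota$. For a finite alphabet we may instead take $b=1/|\Sigma|$, which makes $\beta$ constant. Put $b_g(x,a)=b(g\pi(x),a)$, so that $b_g(x,\xi_g(x))=e^{-\beta(gx)}$.

### 2.1 Conditional densities

For finite $Q\subset G$ let $\mathcal A_Q=\sigma(\pi,\xi_Q)$. A *$Q$-kernel* is a nonnegative function on $X\times\Sigma$ that is measurable for the product of $\mathcal A_Q$ with the σ-algebra of $\Sigma$. For $g\notin Q$ define the $Q$-kernel
$$\kappa_{g|Q}(x,a)=\frac{f_{Q\cup\{g\}}(\pi(x),\xi_Q(x),a)}{f_Q(\pi(x),\xi_Q(x))},$$
with value $0$ where the denominator vanishes. By Fubini's theorem it is the conditional density of $\xi_g$. That is, for every $Q$-kernel $w$,
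$$\mathbb E[w(\cdot,\xi_g)\mid\mathcal A_Q]=\int w(\cdot,a)\,\kappa_{g|Q}(\cdot,a)\,d\lambda(a).\tag{2}$$
Put
$$p_{g|Q}=\kappa_{g|Q}(\cdot,\xi_g)=\exp(I_Q-I_{Q\cup\{g\}}),$$
which lies in $(0,\infty)$ a.e. For a $Q$-kernel $q$, apply (2) with $w=q/\kappa_{g|Q}$ on $\{\kappa_{g|Q}>0\}$ and $w=0$ elsewhere. This gives
$$\mathbb E\Big[\frac{q(\cdot,\xi_g)}{p_{g|Q}}\,\Big|\,\mathcal A_Q\Big]\le\int q(\cdot,a)\,d\lambda(a).\tag{3}$$

Given infinitely many coordinates, $\xi_g$ may have no conditional density. The next lemma provides a substitute.

**Lemma 5.** Let $P\subset G\setminus\{g\}$. There is a function $p_{g|P}$ with values in $(0,\infty]$ such that $p_{g|Q_k}\to p_{g|P}$ a.e. for every sequence of finite sets $Q_k\uparrow P$. Moreover $\mathbb E[e^{-\beta\circ g}/p_{g|P}]\le1$.

*Proof.* Let $Q\subset Q'$ be finite subsets of $P$, and let $w$ be a $Q$-kernel. Apply (3) for $Q'$ with $q=w\kappa_{g|Q}$, and then apply (2):
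$$\mathbb E\Big[w(\cdot,\xi_g)\frac{p_{g|Q}}{p_{g|Q'}}\Big]\le\mathbb E\int w\,\kappa_{g|Q}\,d\lambda=\mathbb E\,w(\cdot,\xi_g).$$
Every nonnegative $\mathcal A_{Q\cup\{g\}}$-measurable function has the form $w(\cdot,\xi_g)$. Hence
$$\mathbb E[p_{g|Q}/p_{g|Q'}\mid\mathcal A_{Q\cup\{g\}}]\le1.$$
It follows that $e^{-\beta\circ g}/p_{g|Q_k}$ is a nonnegative supermartingale for the filtration $(\mathcal A_{Q_k\cup\{g\}})_k$. Its means are at most $1$, by (3) with $q=b_g$. So it converges a.e. to a finite limit of mean at most $1$. Any two exhaustions of $P$ have subsequences that interlace, so they give the same limit. ∎

Fix finite sets $K_k\uparrow G$, $k\ge1$. We use the version
$$p_{g|P}=\liminf_k p_{g|P\cap K_kg},$$
which is jointly measurable in $(x,P)$. Outside one null set, $p_{e|P}(gx)=p_{g|Pg}(x)$ for all $g$ and all $P\subset G\setminus\{e\}$.

### 2.2 The comparison functions

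Let $u=(u_g)_{g\in G}$ be i.i.d. uniform variables on $[0,1]$, defined on a separate space with expectation $\mathbb E_u$. Put $P_g=\{s:u_s<u_g\}$. The random sets $P_g$ and $P_eg$ have the same law. Define
$$\phi=-\mathbb E_u\log p_{e|P_e},\qquad h=\bar\phi.$$
We have $-\log p_{e|P}\le\beta+e^{-\beta}/p_{e|P}$. So Lemma 5 shows that $\phi$ is well defined a.e., takes values in $[-\infty,\infty)$, and satisfies $\phi^+\in L^1$. Neither $\phi$ nor $h$ depends on $b$.

For $\eta>0$ and $k\ge1$ define, suppressing $\eta$ from the notation,
$$\phi_k=-\mathbb E_u\log\frac{\min(p_{e|P_e\cap K_k},\,ke^{-\beta})+\eta e^{-\beta}}{1+\eta}.$$
The fraction lies between $\frac{\eta}{1+\eta}e^{-\beta}$ and $ke^{-\beta}$, so
$$\beta-\log k\le\phi_k\le\beta+\log(1+1/\eta).\tag{4}$$
By Lemma 5 and Fubini's theorem, for a.e. $(x,u)$ the fraction converges as $k\to\infty$ to a limit that is at least $p_{e|P_e}/(1+\eta)$. Fatou's lemma in $u$ gives
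$$\limsup_k\phi_k\le\phi+\eta\quad\text{a.e.}\tag{5}$$

Finally let $\partial_kF=\{g\in F:K_kg\not\subset F\}$. For fixed $k$ we have $|\partial_kF_n|=o(|F_n|)$ along Følner sequences.

**Proposition 6.** For every finite $F\subset G$,
$$\mathbb E\exp(S_F\phi-I_F)\le1,\tag{A}$$
$$\mathbb E\exp(I_F-S_F\phi_k)\le k^{|\partial_kF|}.\tag{B}$$

*Proof.* Fix $u$ with distinct coordinates, and list $F$ as $g_1,\dots,g_n$ in increasing order of $u$. Put $Q_j=F\cap P_{g_j}=\{g_1,\dots,g_{j-1}\}$. By telescoping,
$$e^{-I_F}=\prod_{j=1}^np_{g_j|Q_j}.\tag{6}$$

*Proof of (A).* Let $W\supset F$ be finite. Put
$$Q_j'=W\cap P_{g_j},\qquad L_j=p_{g_j|Q_j}/p_{g_j|Q_j'}.$$
Since $Q_j\subset Q_j'$, inequality (3) with $q=\kappa_{g_j|Q_j}$ gives $\mathbb E[L_j\mid\mathcal A_{Q_j'}]\le1$. For $i<j$ we have $Q_i'\cup\{g_i\}\subset Q_j'$, so $L_i$ is $\mathcal A_{Q_j'}$-measurable. Conditioning successively for $j=n,\dots,1$ gives $\mathbb E\prod_jL_j\le1$.

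Let $W\uparrow G$. By (6), Lemma 5 and Fatou's lemma,
$$\mathbb E\exp\Big(-I_F-\sum_{g\in F}\log p_{g|P_g}\Big)\le1.$$
Integrate over $u$, and move $\mathbb E_u$ inside the exponential by Jensen's inequality. Since $-\mathbb E_u\log p_{g|P_g}(x)=\phi(gx)$, we obtain (A).

*Proof of (B).* For $g\in\partial_kF$ let $q_g=b_g$. For the other $g\in F$ let
$$q_g=\frac{\min(\kappa_{g|P_g\cap K_kg},\,kb_g)+\eta b_g}{1+\eta}.$$
In the second case $P_g\cap K_kg\subset P_g\cap F$. So in both cases $q_{g_j}$ is a $Q_j$-kernel whose $\lambda$-integral is at most $1$ a.e.

Put $L_j=q_{g_j}(\cdot,\xi_{g_j})/p_{g_j|Q_j}$. It is $\mathcal A_{Q_j\cup\{g_j\}}$-measurable, and $\mathbb E[L_j\mid\mathcal A_{Q_j}]\le1$ by (3). Hence $\mathbb E\prod_jL_j\le1$. By (6), this says
$$\mathbb E\exp\Big(I_F+\sum_{g\in F}\log q_g(\cdot,\xi_g)\Big)\le1.$$
Integrating over $u$ and applying Jensen's inequality gives
$$\mathbb E\exp\big(I_F-S_{F\setminus\partial_kF}\,\phi_k-S_{\partial_kF}\,\beta\big)\le1.$$
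By (4), $\beta\le\phi_k+\log k$, and (B) follows. ∎

## 3. The ergodic theorem forces subexponential growth

Let $(Z_g)_{g\in G}$ be i.i.d. with density $\frac12e^{-|t|}$, and write $Z(F)=\sum_{g\in F}Z_g$.

**Lemma 7.** If $|F_n|\to\infty$ and $Z(F_n)/|F_n|\to0$ a.s., then $(F_n)$ is subexponential. In particular, a Følner sequence that is $L^p$-good for some $p<\infty$ is subexponential.

*Proof.* Let $\mathcal H$ be a finite nonempty family of sets, each of size at most $m$. Put $M(\mathcal H)=\max_{F\in\mathcal H}Z(F)$. We claim that
$$\mathbb EM(\mathcal H)\ge\tfrac12\log|\mathcal H|,\qquad\operatorname{Var}M(\mathcal H)\le4m.\tag{7}$$

*The mean* (compare [3, 15]). For real $s,t$, direct integration and the bound $\log(1+z)\le z$ give
$$\mathbb E\max(Z_g+s,t)=\max(s,t)+\tfrac12e^{-|s-t|}\ge\tfrac12\log(e^{2s}+e^{2t}).$$
We use induction on $|\mathcal H|$. If $|\mathcal H|=1$, both sides of the claimed inequality vanish. Otherwise choose $g$ lying in some but not all members, and put
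$$\mathcal H_0=\{F\in\mathcal H:g\notin F\},\qquad\mathcal H_1=\{F\setminus\{g\}:g\in F\in\mathcal H\}.$$
Then $M(\mathcal H)=\max(Z_g+M(\mathcal H_1),M(\mathcal H_0))$, and $Z_g$ is independent of the pair $(M(\mathcal H_0),M(\mathcal H_1))$. By Jensen's inequality and the induction hypothesis,
$$\mathbb EM(\mathcal H)\ge\mathbb E\max\big(Z_g+\mathbb EM(\mathcal H_1),\,\mathbb EM(\mathcal H_0)\big)\ge\tfrac12\log(|\mathcal H_1|+|\mathcal H_0|)=\tfrac12\log|\mathcal H|.$$

*The variance.* Fix $g\in\bigcup\mathcal H$ and condition on the other variables. Then $M(\mathcal H)=s_g+\max(Z_g,t_g)$, where $s_g\in\mathbb R$ and $t_g\in[-\infty,\infty)$ depend only on those variables.

If $t_g\ge0$, the conditional variance is at most the conditional mean of $((Z_g-t_g)^+)^2$, which is $e^{-t_g}$. If $t_g<0$, it is at most $\operatorname{Var}Z_g=2$. In both cases it is at most $4$ times the conditional probability that $Z_g>t_g$.

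When $Z_g>t_g$, every maximizing set contains $g$. So at most $m$ of these events occur at once. The Efron–Stein inequality now gives $\operatorname{Var}M(\mathcal H)\le4m$, which proves (7).

*Conclusion.* Let $\mathcal H_m$ be the family of distinct $F_n$ of size at most $m$. It is finite, and it is nonempty for large $m$. By hypothesis, almost surely, for each $\varepsilon>0$ there is a random $C$ with $|Z(F_n)|\le\varepsilon|F_n|+C$ for all $n$. Thus $M(\mathcal H_m)/m\to0$ a.s.

By the variance bound, $(M(\mathcal H_m)-\mathbb EM(\mathcal H_m))/m\to0$ in probability. Hence $\mathbb EM(\mathcal H_m)=o(m)$, and (7) gives $\log|\mathcal H_m|=o(m)$.

For the last assertion, apply $L^p$-goodness to $Z_e$ on the Bernoulli shift, which is ergodic because $G$ is infinite. ∎

## 4. Convergence

To include boxes, we allow families $(F_i)$ indexed by a countable directed set. The definitions of Følner and subexponential are unchanged. Call a function $v$ on $X$ *regular* if $A_{F_i}v\to\bar v$ a.e.

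**Proposition 8.** Let $(F_i)$ be Følner and subexponential. Suppose that $\beta^+$, $\phi^-$ and all bounded measurable functions on $X$ are regular. Then $I_{F_i}/|F_i|\to h$ a.e.

*Proof.* By truncation, every measurable $v:X\to[0,\infty]$ satisfies
$$\liminf_iA_{F_i}v\ge\bar v\quad\text{a.e.}\tag{8}$$
Applying (8) to $\phi^+$ and using the regularity of $\phi^-$ gives $\liminf_iA_{F_i}\phi\ge h$. By (4), $\phi_k$ equals $\beta^+-\beta^-$ plus a bounded function. So (8) for $\beta^-$ gives $\limsup_iA_{F_i}\phi_k\le\bar\phi_k$.

Fix $k$, $\eta$ and $\varepsilon>0$. By Proposition 6 and Markov's inequality, the inequalities
$$S_F\phi-\varepsilon|F|\ \le\ I_F\ \le\ S_F\phi_k+|\partial_kF|\log k+\varepsilon|F|$$
hold outside a set of measure at most $2e^{-\varepsilon|F|}$. By the Borel–Cantelli lemma, for a.e. $x$ they fail for only finitely many distinct sets of the family. Since $|F_i|\to\infty$, they hold eventually in $i$. Letting $\varepsilon\to0$ gives
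$$h\le\liminf_i\frac{I_{F_i}}{|F_i|}\le\limsup_i\frac{I_{F_i}}{|F_i|}\le\bar\phi_k\quad\text{a.e.}$$

For fixed $\eta$, the functions $\phi_k$ have a common integrable upper bound by (4). So (5) and the conditional reverse Fatou lemma give $\limsup_k\bar\phi_k\le h+\eta$. Let $\eta\to0$ along a sequence. ∎

**Proof of Theorem 1(b).** The sequence is subexponential by Lemma 7. Moreover, every measurable $v:X\to[0,\infty]$ is regular. On $\{\bar v=\infty\}$ this follows from (8). On each invariant set $\{\bar v\le m\}$, the function $v$ is integrable and $L^1$-goodness applies. Now use Proposition 8. ∎

**Proof of Theorem 1(a).** If $\mathbb Ee^V\le1$, then $\mathbb EV^+\le1$. So (B) shows that $I_F^+\in L^1$ and
$$\mathbb EI_F\le|F|\,\mathbb E\phi_k+|\partial_kF|\log k+1.$$
Together with (4), (5) and the reverse Fatou lemma, this gives $\limsup_n\mathbb EI_{F_n}/|F_n|\le\mathbb E\phi=\mathbb Eh$. That settles the case $\mathbb Eh=-\infty$.

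Otherwise $\phi\in L^1$. We bound the negative part of $I_F-S_F\phi$ by (A) and its positive part by (B):
$$\|I_F-S_F\phi\|_1\le2+|\partial_kF|\log k+|F|\,\mathbb E(\phi_k-\phi)^+.$$
By (4), (5) and the reverse Fatou lemma, $\limsup_k\mathbb E(\phi_k-\phi)^+\le\eta$. Hence $\|I_{F_n}-S_{F_n}\phi\|_1=o(|F_n|)$. The mean ergodic theorem completes the proof. ∎

**Proof of Theorem 4.** The boxes form a Følner family. It is subexponential, since at most $m^d$ boxes $R_{\mathbf n}$ have volume at most $m$. The first hypothesis says that the functions $p_{0|Q}$ are bounded by $e^C$, so $\phi^-$ is bounded. Take $\beta=\iota$. By the Dunford–Zygmund theorem, Proposition 8 applies.

For countable alphabets, $p_{0|Q}$ is a conditional probability, so we may take $C=0$. For finite alphabets $\mathbb Ee^\iota\le|\Sigma|$, so (1) holds.

For necessity we follow Smythe's argument for the multiparameter strong law [14]. In the i.i.d. case $I_F=S_F\iota$, and
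$$\iota(\mathbf nx)=\sum_{\delta\in\{0,1\}^d}(-1)^{d-\sum_j\delta_j}\,I_{R_{\mathbf n+\delta}}(x).$$
If $I_{R_{\mathbf n}}/|R_{\mathbf n}|$ has a finite limit a.e., it follows that $\iota(\mathbf nx)/|R_{\mathbf n}|\to0$ a.e. So for some $N$, with positive probability, none of the independent events $\{\iota(\mathbf nx)>|R_{\mathbf n}|\}$ with $\min_jn_j\ge N$ occurs. By the second Borel–Cantelli lemma, their probabilities are summable.

For large $t$, the number of such $\mathbf n$ with $|R_{\mathbf n}|<t$ is at least a positive constant times $t\log^{d-1}t$. This gives (1). ∎

## 5. The characterizations

Let $(\epsilon_g)$ be i.i.d. fair bits and let $(U_g)$ be i.i.d. uniform on $[0,1)$. We take the two families independent of each other and of any system under discussion. The group acts by $\epsilon_s(gx)=\epsilon_{sg}(x)$ and $U_s(gx)=U_{sg}(x)$. This Bernoulli action is mixing, so its product with an ergodic action is ergodic. Superscripts on $I_F$ indicate the process.

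**Lemma 9.** The Følner property follows from each of condition 3 of Theorem 2, condition 4 of Theorem 2, and condition 2 of Theorem 3.

*Proof.* For $s\ne e$ let $\xi=\epsilon_e+2\epsilon_s$ and $\xi'=(\xi+U_e)/4$. Then
$$I_F^\xi=|F\cup sF|\log2,\qquad I_F^{\xi'}=|F\cup sF|\log2-|F|\log4.$$
By Theorem 1(a), the entropy rates are $\log2$ and $\log2-\log4$. So (SMB) for either process gives $|F_n\cup sF_n|/|F_n|\to1$. ∎

**Proof of Theorem 2.** The implication 1⇒2 is Theorem 1(b), and 2 implies both 3 and 4.

Assume 3 or 4. The sequence is Følner by Lemma 9. Take an ergodic system and an integrable function $\zeta$ on it with values in $\{1,2,\dots\}$. Comparison with the probability vector $(2^{-j})_{j\ge1}$ gives $H(\zeta)\le(\log2)\,\mathbb E\zeta<\infty$. We show that $A_{F_n}\zeta$ converges a.e. to a finite limit.

Under condition 3, consider the $[0,1]$-valued processes
$$\xi^{(c)}=2^{-\zeta}+c^{-\zeta}U_e,\qquad c\in\{2,4\}.$$
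The value of $\xi^{(c)}$ determines $\zeta$. Given $\zeta_F$, the vector $\xi^{(c)}_F$ is uniform on a box of volume $c^{-S_F\zeta}$. So these processes have Lebesgue densities, and
$$I_F^{\xi^{(c)}}=I_F^\zeta-(\log c)\,S_F\zeta.$$
Both entropy rates are finite, and the two information functions differ by $(\log2)S_F\zeta$. Thus $A_{F_n}\zeta$ converges a.e.

Under condition 4, use the finite-entropy processes $\zeta$ and $(\zeta,\lfloor2^\zeta U_e\rfloor)$. Their information functions also differ by $(\log2)S_F\zeta$, and the same conclusion follows.

Every nonnegative $v\in L^1$ is uniformly within $1/m$ of $\zeta/m$, where $\zeta=\lfloor mv\rfloor+1$. So $A_{F_n}v$ converges a.e. for every integrable $v$ in every ergodic system. Ergodic decomposition extends this to all systems. The mean ergodic theorem identifies the limit as $\bar v$. ∎

**Proof of Theorem 3.** *1⇒2.* Take $b=1/|\Sigma|$, so that $\beta$ is constant. Since $p_{e|P}\le1$, we have $\phi^-=0$. Proposition 8 applies.

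*2⇒1.* The sequence is Følner by Lemma 9.

Let $B$ be a measurable set in any system. The unconditional processes $1_B$ and $(1_B,1_B\epsilon_e)$ have information functions that differ by $(\log2)S_F1_B$. Hence $A_{F_n}1_B$ converges a.e. Uniform approximation by simple functions and the mean ergodic theorem show that the sequence is $L^\infty$-good.

Next let the factor $\pi=(y_g)$ consist of i.i.d. uniform variables on $[0,1]$, and put $\xi_g=1_{\{U_g<y_g\}}$. Then $I_F=\sum_{g\in F}E_g$, where $e^{-E_g}$ equals $y_g$ if $\xi_g=1$ and $1-y_g$ otherwise. The variables $e^{-E_g}$ are i.i.d. with density $2t$ on $[0,1]$. So the $2E_g$ are i.i.d. standard exponential variables.

By (SMB), their averages over $F_n$ tend to $1$ a.s. The difference of two independent standard exponentials has density $\frac12e^{-|t|}$. Subtracting two independent copies therefore gives $Z(F_n)/|F_n|\to0$ a.s. By Lemma 7 the sequence is subexponential.

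*The $L^p$ assertion* follows from Lemma 7.

*The example.* Let $\mathbb Z$ act on $\mathbb R/\mathbb Z$ by an irrational rotation $\alpha$, and let $\xi=1_{[0,1/2)}$. For $m\ge1$ choose $q_m\ge1$ such that $q_m\alpha$ is within $e^{-m^2}$ of an integer. The set
$$B_m=\{x:\xi(x)\ne\xi(x+q_m\alpha)\}$$
has nonempty interior and measure at most $2e^{-m^2}$. By minimality and compactness there is $J_m$ such that, for every $x$, some $j\in[0,J_m]$ has $x+j\alpha\in B_m$.

List the sets
$$F_{m,j}=[0,m)\cup\{j,\,j+q_m\},\qquad m\ge1,\quad0\le j\le J_m,$$
in lexicographic order. Each differs from $[0,m)$ by at most two points. So the sequence is Følner, and it is $L^\infty$-good by Birkhoff's theorem.

If $x+j\alpha\in B_m$, then the atom of $\xi_{F_{m,j}}$ containing $x$ lies in $B_m-j\alpha$. Hence $I_{F_{m,j}}(x)\ge m^2-\log2$. Therefore $\limsup I_F/|F|=\infty$ a.e. along this sequence. ∎

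In the proof of 2⇒1, conditioning was used only to obtain subexponential growth. I do not know whether the unconditional finite-alphabet theorem alone forces it.

## 6. Gibbs reference measures

Let $(\Sigma,\lambda)$ be a standard probability space. Let $X=\Sigma^G$, with $(gx)_s=x_{sg}$ and $\xi(x)=x_e$. For finite nonempty $B\subset G$ let $V_B$ be a measurable function of $x_B$, and assume
$$V_B(gx)=V_{Bg}(x),\qquad\sum_{B\ni e}\|V_B\|_\infty<\infty,$$
where $\|\cdot\|_\infty$ is the supremum norm.

Let $\gamma$ be an invariant Gibbs measure for $V$. This means that, given the coordinates outside a finite set $F$, the law of $x_F$ has $\lambda^F$-density proportional to $\exp(-\sum_{B\cap F\ne\emptyset}V_B)$. Write $\mu_F$ and $\gamma_F$ for the marginals on $\Sigma^F$.

**Corollary 10.** Let $\mu$ be invariant, with $\mu_F\ll\gamma_F$ for all finite $F$. Along every $L^1$-good Følner sequence,
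$$\frac1{|F_n|}\log\frac{d\mu_{F_n}}{d\gamma_{F_n}}(x_{F_n})$$
converges $\mu$-a.e. to an invariant function. Its integral is the specific relative entropy $\lim_nD(\mu_{F_n}\|\gamma_{F_n})/|F_n|\in[0,\infty]$. If this is finite, the convergence also holds in $L^1(\mu)$.

*Proof.* Put
$$v=\sum_{B\ni e}\frac{V_B}{|B|},\qquad H_F=\sum_{B\subset F}V_B,\qquad z_F=\int e^{-H_F}d\lambda^F.$$
Let $\delta_F$ be the sum of $\|V_B\|_\infty$ over the sets $B$ that meet both $F$ and its complement. Then
$$\delta_F\le\sum_{B\ni e}\|V_B\|_\infty\,|\{g\in F:Bg\not\subset F\}|,$$
so $\delta_{F_n}=o(|F_n|)$ by dominated convergence.

We have $|S_Fv-H_F|\le\delta_F$. Each conditional density of $x_F$ under $\gamma$ is within a factor $e^{\pm2\delta_F}$ of $e^{-H_F}/z_F$. Averaging over the outside coordinates gives a version $\rho_F$ of $d\gamma_F/d\lambda^F$ with
$$|\log\rho_F(x_F)+S_Fv(x)+\log z_F|\le3\delta_F\quad\text{for all }x.$$

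Integrate this against $\gamma$ and apply Theorem 1(a) to $\gamma$. It follows that the bounded sequence $\log z_{F_n}/|F_n|$ converges, say to $c$. With $I_F$ computed for $\mu$, we obtain
$$\frac1{|F_n|}\log\frac{d\mu_{F_n}}{d\gamma_{F_n}}=-\frac{I_{F_n}}{|F_n|}+A_{F_n}v+c+o(1)\quad\mu\text{-a.e.},$$
where the error is uniform in $x$. All the claims follow from Theorem 1 and the ergodic theorem for the bounded function $v$. ∎
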